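\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\Tm{T_{\rm max}}
\def\TmN{T^N_{\rm max}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A particle system with explosions: a short proof]{A particle system with explosions: a short proof of the laws of large numbers for the density and the blow-up time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{High density limit, exponential martingale, parabolic equations, blow-up}
\subjclass[2020]{60K35, 35K58, 35B44}

\begin{document}

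\begin{abstract}
Take independent random walks on the discrete torus, with births and deaths that may make the population infinite in finite time. Franco and Groisman proved that, in the high density scaling, the density of particles converges almost surely and uniformly to the solution of $\p_tu=\p_{xx}u+f(u)$ before its blow-up time, and that for $f(u)=u^p$, $1<p\le3$, the explosion times converge in probability. We give a short, self-contained proof of both theorems from a single martingale. It also shows that the explosion times converge almost surely.
\end{abstract}

\maketitle

\section{Introduction}

We study particles that perform independent symmetric random walks on a discrete torus, and that are created and destroyed at rates $b$ and $d$ depending on the density at their site. When both the number of sites and the number of particles per site are large, the density is described by
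\begin{equation}\label{PDE}
\left\{\begin{array}{ll}
u_t=u_{xx}+f(u), \qquad & (x,t)\in\T\times[0,\Tm),\\
u(x,0)=\varphi(x)\ge0, & x\in\T,
\end{array}\right.
\end{equation}
where $f=b-d$ and $\T=\R/\Z$. For a superlinear source such as $f(u)=u^p$, the solution may become unbounded at a finite time $\Tm$, see \cite{QS}. The particle system may likewise produce infinitely many particles in finite time.

Limit theorems in this scaling go back to Arnold and Theodosopulu \cite{AT} and Kotelenez \cite{Kotelenez}. Blount \cite{Blount} obtained convergence in the supremum norm for polynomial sources with bounded solutions. Franco and Groisman \cite{FG} allowed blow-up. They proved the law of large numbers for the density up to $\Tm$ and, for $f(u)=u^p$ with $1<p\le3$, the convergence of the explosion times.

Their proof of the first theorem combines the convergence of a semidiscrete scheme, a truncation of the rates coupled through a graphical construction, and Blount's estimate for a stochastic convolution. That estimate is the hard part. The jumps of the walks produce a quadratic variation that has to be controlled through gradients of the discrete heat kernel, and a further martingale bound is needed between the points of a time mesh. The later results in the supremum norm that we know, such as \cite{DN,FGL,DH}, also go through a stochastic convolution. For the second theorem, \cite{FG} uses a coupling with a birth and death chain and an analysis of its hitting times. It also needs the blow-up of $\int u$, which it deduces from Vel\'azquez's classification of blow-up profiles and a theorem of Chen and Matano.

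Here we prove both theorems without these tools. If $\eta_k$ is the number of particles at site $k$, we follow the product
\[
\prod_k(1+h_k)^{\eta_k},
\]
where $h$ solves the backward discrete heat equation. The random walks contribute exactly zero to its drift, so their noise never has to be estimated. Taking for $h$ a small multiple of the heat kernel gives the law of large numbers for the density. Taking $h\equiv-1/2$ gives the explosion. The blow-up of $\int u$ is read off from Duhamel's formula.

Several ingredients are borrowed. The product is the classical generating function behind duality for independent walks \cite{DP}, and it appears in McKean's work on branching Brownian motion \cite{McKean}. The associated martingale is the usual one of large deviation theory, used for this model in \cite{FGL}, with test function $\log(1+h)$. Testing against the backward heat kernel and using a time mesh of order $N^{-2}$, for $N$ sites, are ideas from \cite{Blount}. Stopping at the exit from a tube is standard for fluid limits \cite{DarlingNorris}. The plan of deducing explosion from a large total mass is that of \cite{FG}, and its use of Jensen's inequality goes back to Kaplan \cite{Kaplan}. Our contribution is to show that this one martingale suffices for all the probabilistic estimates.

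\section{Notation and results}\label{s.results}

\subsection{The particle system}
Let $\T_N=\Z/N\Z$ and $x_k=k/N$. Fix $C^1$ functions $b,d:\R_+\to\R_+$ with $d(0)=0$, and a positive integer $\ell=\ell(N)$. We write $\eta_k(t)$ for the number of particles at $k\in\T_N$ and $X_k(t)=\eta_k(t)/\ell$. The Markov chain $\eta(t)$, whose generator we call $\mathcal L_N$, has the following transitions at each site $k$:
\begin{itemize}
\item one particle moves to $k+1$ at rate $N^2\eta_k$, and one moves to $k-1$ at the same rate;
\item one particle is added at rate $\ell\, b(X_k)$;
\item one particle is removed at rate $\ell\, d(X_k)$.
\end{itemize}
The chain is defined until its explosion time
\[
\TmN=\lim_{M\to\infty}T^N_M,\qquad T^N_M=\inf\{t\ge0:\ \max_kX_k(t)\ge M\}.
\]
The density $X^N(\cdot,t)$ is the piecewise linear function on $\T$ with value $X_k(t)$ at $x_k$. For $t\ge\TmN$ we set it equal to $+\infty$. The chains for different $N$ live on a common probability space and may depend on each other in any way.

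For vectors $v,v'$ indexed by $\T_N$ we write
\[
\la v,v'\ra=\sum_kv_kv'_k,\qquad \|v\|=\max_k|v_k|,\qquad \Delta_Nv_k=N^2(v_{k+1}-2v_k+v_{k-1}).
\]
Scalar functions act on vectors coordinatewise.

\subsection{The partial differential equation}
As in \cite{FG}, the initial datum $\varphi$ is nonnegative and $C^4$. Note that $f$ is $C^1$ and $f(0)\ge0$. We use only the standard local theory of \eqref{PDE}, see \cite{Pao,QS}. There is a unique maximal classical solution $u$. It is nonnegative, it satisfies Duhamel's formula, and $u,u_x,u_{xx},u_t$ are continuous on $\T\times[0,\Tm)$. If $\Tm<\infty$, then $u$ is unbounded.

\medskip

The following statements are those of \cite{FG}, with two small gains. Theorem \ref{t.time} is obtained there in probability, and condition \eqref{death} replaces the hypothesis that $d$ is bounded or linear.

\begin{theorem}\label{t.density}
Suppose that
\begin{enumerate}
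\item[(A1)] $\|X^N(\cdot,0)-\varphi\|_\infty\to0$ almost surely;
\item[(A2)] $\sum_NN^3e^{-c\,\ell(N)}<\infty$ for every $c>0$.
\end{enumerate}
Then, for every $T\in[0,\Tm)$,
\[
\lim_{N\to\infty}\ \sup_{t\in[0,T]}\|X^N(\cdot,t)-u(\cdot,t)\|_\infty=0\quad\text{almost surely.}
\]
\end{theorem}

In particular, almost surely $\TmN>T$ for all large $N$. Letting $T$ increase to $\Tm$ along a sequence gives

\begin{corollary}\label{c.liminf}
Under {\rm (A1)} and {\rm (A2)}, $\liminf_N\TmN\ge\Tm$ almost surely.
\end{corollary}

For upper bounds on $\TmN$ we assume that, for some constant $K$,
\begin{equation}\label{death}
d(y)\le K(1+y),\qquad y\ge0.
\end{equation}

\begin{proposition}\label{p.finite}
Suppose that \eqref{death} holds and that $b$ is convex and positive, with $\int_0^\infty dy/b(y)<\infty$. Then $\P(\TmN<\infty)=1$ for each $N$.
\end{proposition}

\begin{theorem}\label{t.time}
Suppose that \eqref{death}, {\rm (A1)} and {\rm (A2)} hold, and that $b(y)=y^p+d(y)$ with $1<p\le3$. Then
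\[
\lim_{N\to\infty}\TmN=\Tm\quad\text{almost surely.}
\]
\end{theorem}

Section \ref{s.mart} introduces the martingale. Section \ref{s.density} contains the proof of Theorem \ref{t.density}, and Section \ref{s.times} those of Proposition \ref{p.finite} and Theorem \ref{t.time}.

\section{The product martingale}\label{s.mart}

\begin{lemma}\label{l.mart}
Let $h:[0,t]\to(-1,\infty)^{\T_N}$ be a deterministic solution of $h'+\Delta_Nh=0$. For $s\le t$ with $s<\TmN$, put
\begin{equation}\label{Z}
Z(s)=\big\la\log(1+h(s)),X(s)\big\ra-\int_0^s\Big[\big\la h,f(X)\big\ra+\Big\la\frac{h^2}{1+h},d(X)\Big\ra\Big]\,dr.
\end{equation}
Then, for every initial configuration and every $a>0$,
\[
\P\big(Z(s)-Z(0)\ge a\ \text{ for some such } s\big)\le e^{-a\ell}.
\]
\end{lemma}

\begin{proof}
Let $F(s,\eta)=\prod_k(1+h_k(s))^{\eta_k}$. A jump from $k$ to $k\pm1$ multiplies $F$ by $(1+h_{k\pm1})/(1+h_k)$. A birth at $k$ multiplies it by $1+h_k$, and a death divides it by $1+h_k$. Hence
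\[
\frac{(\p_s+\mathcal L_N)F}{F}=\sum_k\eta_k\,\frac{h_k'+\Delta_Nh_k}{1+h_k}
+\ell\sum_k\Big[h_k\,b(X_k)-\frac{h_k}{1+h_k}\,d(X_k)\Big].
\]
The first sum vanishes, and the second term is $\ell$ times the integrand in \eqref{Z}. Therefore
\[
e^{\ell Z(s)}=F(s,\eta(s))\exp\Big\{-\int_0^s\frac{(\p_r+\mathcal L_N)F}{F}(r,\eta(r))\,dr\Big\}.
\]
Stopped at $T^N_M$, the chain has finitely many states, and this expression is a positive martingale by the exponential form of Dynkin's formula \cite[Section 4.3]{EK}. Apply Doob's maximal inequality and let $M\to\infty$.
\end{proof}

\section{Convergence of the density}\label{s.density}

We put a tube around $u$ and show that, if the density leaves it, then one of $O(N^3)$ processes of the form \eqref{Z} has made a large increment.

\begin{proof}[Proof of Theorem \ref{t.density}]
\emph{The tube.} We may take $T>0$. Write $u_k(s)=u(x_k,s)$ and $w_k=X_k-u_k$. Since $u_{xx}$ is uniformly continuous on $\T\times[0,T]$,
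\begin{equation}\label{consistency}
u_k'=\Delta_Nu_k+f(u_k)+R_k,\qquad\text{with}\quad\rho_N:=\sup_{s\le T}\|R(s)\|\longrightarrow0.
\end{equation}
Let $B=2+\max_{\T\times[0,T]}u$, let $L>0$ be a Lipschitz constant for $f$ on $[0,B]$, and let $C=B+2T\max_{[0,B]}d$. Fix $0<\delta\le e^{-4LT}$ and define
\[
\beta(s)=\delta e^{4Ls},\qquad \tau=\inf\{s\in[0,T]:\ \|w(s)\|\ge\beta(s)\},
\]
with $\inf\emptyset=\infty$. For the moment, fix an initial configuration such that
\begin{equation}\label{start}
\|w(0)\|+T\rho_N\le\delta/8.
\end{equation}
We have $\beta\le1$ on $[0,T]$, and the jumps of $X_k$ have size $1/\ell\le1$. So $\|X\|\le B$ on the closed interval $[0,\tau\wedge T]$, and no explosion occurs there.

\smallskip
\emph{The test functions.} Let $q_s(j,k)$ be the transition probabilities of the walk with generator $\Delta_N$, and set $\theta=\delta/(16C)\le1/2$ and $n=\lceil8N^2T\rceil$. For each of the $2Nn$ triples
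\[
\sigma\in\{-1,1\},\qquad j\in\T_N,\qquad t\in\{T/n,2T/n,\dots,T\},
\]
define $h_k(s)=\sigma\theta\,q_{t-s}(j,k)$ for $0\le s\le t$, and let $Z$ be given by \eqref{Z}. Then $h'+\Delta_Nh=0$, $\sum_k|h_k|=\theta$ and $\sum_kh_k^2\le\theta^2$.

Let $s\le t\wedge\tau$. For $|y|\le1/2$ we have $y-y^2\le\log(1+y)\le y$ and $y^2/(1+y)\le2y^2$. Thus
\[
Z(s)-Z(0)\ge\la h(s),X(s)\ra-\la h(0),X(0)\ra-\int_0^s\la h,f(X)\ra\,dr-C\theta^2.
\]
On the other hand, \eqref{consistency} and the symmetry of $\Delta_N$ give
\[
0=\la h(s),u(s)\ra-\la h(0),u(0)\ra-\int_0^s\la h,f(u)+R\ra\,dr.
\]
Subtract the second relation from the first. Before $\tau$ we have $\|f(X)-f(u)\|\le L\beta$, and $L\int_0^s\beta\le\beta(s)/4$. Using also \eqref{start}, we get
\begin{equation}\label{lower}
Z(s)-Z(0)\ge\la h(s),w(s)\ra-\frac{\theta\beta(s)}4-\frac{\theta\delta}8-C\theta^2.
\end{equation}

\smallskip
\emph{The exit.} Suppose that $\tau\le T$. By right continuity, $\|w(\tau)\|\ge\beta(\tau)$. Pick a triple with $\sigma w_j(\tau)=\|w(\tau)\|$ and $0\le t-\tau\le1/(8N^2)$. The walk jumps at rate $2N^2$, so $q_{t-\tau}(j,j)\ge e^{-1/4}\ge3/4$. Hence
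\[
\la h(\tau),w(\tau)\ra\ge\theta\Big(\frac34-\frac14\Big)\|w(\tau)\|\ge\frac{\theta\beta(\tau)}2.
\]
Since $\beta(\tau)\ge\delta$, inequality \eqref{lower} shows that, for this triple,
\[
Z(\tau)-Z(0)\ge\frac{\theta\delta}8-C\theta^2=\frac{\delta^2}{256\,C}.
\]
By Lemma \ref{l.mart} and a union bound over all triples,
\begin{equation}\label{bound}
\P(\tau\le T)\le2N\lceil8N^2T\rceil\exp\Big\{-\frac{\delta^2\ell}{256\,C}\Big\}.
\end{equation}

Now let $\eta(0)$ be random. Conditioning on it, the probability that both \eqref{start} and $\tau\le T$ occur is at most the right side of \eqref{bound}, which is summable by (A2). By (A1), almost surely \eqref{start} holds for all large $N$. The Borel--Cantelli lemma then shows that, almost surely, for all large $N$ we have $\tau>T$ and so
\[
\sup_{s\le T}\|X^N(\cdot,s)-u(\cdot,s)\|_\infty\le\delta e^{4LT}+\frac1N\max_{\T\times[0,T]}|u_x|.
\]
The last term accounts for the interpolation. Let $\delta\to0$ along a sequence.
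\end{proof}

\section{Explosion times}\label{s.times}

Denote the total mass by
\[
S(t)=\frac1N\sum_kX_k(t)=\int_\T X^N(x,t)\,dx.
\]
We first show that a large mass forces a quick explosion.

\begin{lemma}\label{l.explode}
Let $g\le b-2d$ be a convex function on $\R_+$ that is positive and nondecreasing on $[A,\infty)$, and suppose that $I(A):=2\int_A^\infty dy/g(y)$ is finite. Then, for every initial configuration with $S(0)\ge A+1$,
\[
\P\big(\TmN>I(A)\big)\le2^{-\ell N}.
\]
\end{lemma}

\begin{proof}
For $h\equiv-1/2$, formula \eqref{Z} reads
\[
Z(s)=-(N\log2)\,S(s)+\frac12\int_0^s\sum_k(b-2d)(X_k)\,dr.
\]
By Jensen's inequality the sum is at least $Ng(S)$. Apply Lemma \ref{l.mart} with $a=N\log2$ and let $t\to\infty$. Outside an event of probability at most $2^{-\ell N}$, we obtain
\[
S(s)>Y(s):=A+\frac1{2\log2}\int_0^sg(S(r))\,dr\qquad\text{for all } s<\TmN.
\]
If $Y\ge A$ at the start of a holding interval of the chain, then $S>A$ throughout that interval, and $Y$ increases on it. By induction, $S>Y\ge A$ on $[0,\TmN)$. It follows that $Y'\ge g(Y)/2$ between jumps, so
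\[
s\le2\int_A^{Y(s)}\frac{dy}{g(y)}\le I(A)\qquad\text{for all } s<\TmN.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.finite}]
Convexity of $b$ and integrability of $1/b$ imply $b(y)/y\to\infty$. So Lemma \ref{l.explode} applies to $g(y)=b(y)-2K(1+y)$ with some large $A$. Only finitely many configurations have $S<A+1$. Since $b>0$, from each of them the chain reaches $\{S\ge A+1\}$ within unit time with positive probability. Thus $\P(\TmN\le1+I(A))$ is bounded away from zero, uniformly in the initial configuration. The Markov property at the multiples of $1+I(A)$ finishes the proof.
\end{proof}

It remains to see that the mass becomes large before $\Tm$. The next fact is known, see \cite[Section 6]{FG} and, for the blow-up of critical norms in general, \cite{MS}. We prove it directly.

\begin{lemma}\label{l.mass}
Let $f(y)=y^p$ with $1<p\le3$, and suppose that $\Tm<\infty$. Then $m(t)=\int_\T u(x,t)\,dx$ tends to infinity as $t\nearrow\Tm$.
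\end{lemma}

\begin{proof}
We have $m'=\int_\T u^p\ge0$. If $m$ is bounded, there is $t_0<\Tm$ with
\[
\Tm-t_0\le\frac14\qquad\text{and}\qquad\int_{t_0}^{\Tm}m'(s)\,ds\le\frac18.
\]
Fix $H>\max\{1,2\|u(\cdot,t_0)\|_\infty\}$. Since $u$ is unbounded, there is a first time $t\in(t_0,\Tm)$ at which $\|u(\cdot,t)\|_\infty=H$. On $[t_0,t]$ we have $u^p\le H^3$.

The heat kernel of $\T$ at time $r\le1/4$ has integral one, and it is bounded by
\[
\sum_{k\in\Z}e^{-4\pi^2k^2r}\le1+(4\pi r)^{-1/2}\le r^{-1/2}.
\]
Duhamel's formula therefore gives
\[
H\le\|u(\cdot,t_0)\|_\infty+\int_{t_0}^t\min\Big\{H^3,\ \frac{m'(s)}{\sqrt{t-s}}\Big\}\,ds.
\]
Use the first entry of the minimum where $t-s\le1/(4H^2)$, and the second elsewhere. The integral is then at most $H^3/(4H^2)+2H/8=H/2$. This contradicts the choice of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.time}]
By Corollary \ref{c.liminf}, we may assume $\Tm<\infty$, and we need only bound $\limsup_N\TmN$. Let $\gamma>0$. The function $g(y)=y^p-K(1+y)$ is convex and at most $b-2d$. Choose $A$ so large that Lemma \ref{l.explode} applies with $I(A)\le\gamma$. By Lemma \ref{l.mass}, there is $T<\Tm$ with $m(T)\ge A+2$. The Markov property at time $T$ gives
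\[
\P\big(S(T)\ge A+1,\ \TmN>T+\gamma\big)\le2^{-\ell N},
\]
which is summable in $N$. By Theorem \ref{t.density}, almost surely $S(T)\ge A+1$ for all large $N$. The Borel--Cantelli lemma yields $\limsup_N\TmN\le\Tm+\gamma$ almost surely. Let $\gamma\to0$ along a sequence.
\end{proof}

\end{document}
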